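# Lords of the iteration without trees of conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Rosłanowski–Shelah theorem on iterations with lords: λ-support iterations of purely B\*-bounding forcings over pairwise orthogonal filters are λ-proper. Trees of conditions are replaced by a product of term forcings, in which each stage of the fusion is a density argument. The same construction proves their iteration theorems for B-noble, reasonably B-bounding and reasonably merry forcings, including the bounding conclusions.

## 1. Introduction

For uncountable λ, λ-support iterations of (<λ)-complete λ-proper forcings can collapse λ⁺. In *Lords of the iteration* [RS], Rosłanowski and Shelah give game-theoretic conditions that prevent this. The title result is Theorem 2.7 there (Theorem A below). Its companion, which does not need λ to be inaccessible, is Theorem 3.3 (Theorem B below). We count the introduction of [RS] as Section 0.

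**Previous proofs.** The proofs in [RS] use trees of conditions, as developed in [RS1, RS2].

- The proof of Theorem A has three layers. A recursion strengthens a tree of conditions while keeping it coherent. A fusion with fifteen inductive clauses converts names into trees and back at every stage. A further transfinite induction finds a branch in the generic filter.
- The proof of Theorem B adds a tower of elementary submodels, along which the trees are built level by level. Its clauses run from $(*)_0$ to $(*)_{24}$.

I know of no later simplification of either proof. The sequel [RS3] uses the same method. The iteration theorems in [E, RS4, BGS, MS] have different hypotheses.

**What is new.** We keep all moves of the games as names, in a single *array*, and order arrays entry by entry. Selecting one entry at each coordinate gives a condition. For a fixed selection, the arrays whose selected condition lies in a given open dense set form an open dense set. So fewer than λ selections can be handled at once, by distributivity.

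No coherence has to be maintained, and nothing has to be converted back into names. Membership of a selected condition in the generic filter is checked coordinatewise. For Theorem B we let the selections themselves be names, which removes the tower of models.

Sections 3–5 prove Theorem A, with one hypothesis dropped: Generic's moves need not be antichains. Section 6 proves Theorem B, and Section 7 proves Theorems 1.10 and 6.4 of [RS]. We do not treat the "double merry" variant at the end of Section 6 of [RS]. Only textbook facts about forcing are assumed.

**Credit.** Term forcing is due to Laver; see [C]. Handling the possibilities of a fusion step one at a time, and guessing them with a diamond, are classical ideas [BL, K]. The choice of lords and the delayed start of the games come from [RS]. Lemmas 3 and 4 are versions of Lemma 1.5 and Claim 2.6.1 of [RS], and are proved here in full.

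## 2. Definitions and statements

Throughout, $\lambda=\lambda^{<\lambda}$ is regular and uncountable. Unlike [RS], we write $q\le p$ when $q$ is stronger. Each forcing has a weakest element $1$. Normal filters on λ contain all co-bounded sets, hence all clubs.

**Closure.** In round $i<\lambda$ of the *closure game* on a preorder, Incomplete plays an element below all earlier moves, and Complete answers with an element below that. The preorder is *strategically closed* if Complete has a strategy under which Incomplete always has a legal move. In a forcing, we may assume that she answers $1$ as long as he plays $1$, by starting her strategy at his first other move.

In a strategically closed preorder, below any element there is a decreasing λ-sequence meeting any λ given open dense sets. In particular, an intersection of fewer than λ open dense sets is dense.

**Properness.** Let χ be large. A forcing $P$ is *λ-proper* if there is $x\in H(\chi)$ such that the following holds. Whenever $N\prec(H(\chi),\in,<^*)$, $|N|=\lambda$, ${}^{<\lambda}N\subseteq N$ and $P,x\in N$, every $p\in P\cap N$ has an *$N$-generic* extension. This is a condition forcing $\dot\tau\in N$ for every name $\dot\tau\in N$ for an ordinal. Every member of such an $N$ of size at most λ is a subset of $N$.

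**Iterations.** From now on $P=P_\gamma$, with $\gamma>0$, is the limit of a λ-support iteration $\langle P_\xi,\dot Q_\xi:\xi<\gamma\rangle$ of strategically closed forcings. A condition $p$ assigns to each $\xi<\gamma$ a $P_\xi$-name for an element of $\dot Q_\xi$. This name is $1$ outside a *support* of size at most λ. We identify names that are forced to be equal, and use the maximal principle freely.

A generic $G\subseteq P$ induces generics $G_\xi\subseteq P_\xi$ and $G(\xi)\subseteq Q_\xi$. A statement about $V[G_\xi]$ that is forced by $p$ is forced by $p{\restriction}\xi$.

**Parameters.** A *Dℓ-parameter* consists of a proper normal filter $D$ on λ and sets $K_\delta\subseteq{}^\delta\delta$ of size less than λ, for $\delta<\lambda$, such that
$$\operatorname{set}(f)=\{\delta:f{\restriction}\delta\in K_\delta\}\in D\quad\text{for all }f\in{}^\lambda\lambda .$$
(In [RS] the sets $K_\delta$ may be given only on a member of $D$. Take the others to be empty.)

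In an extension $V[G]$ where λ is regular, $D[G]$ is the normal filter generated by $D$ and the sets $\operatorname{set}(f)$ for $f\in{}^\lambda\lambda\cap V[G]$. By the usual pairing argument, it consists of the supersets of the sets
$$C\cap\mathop{\triangle}_{i<\lambda}\bigl(Y_i\cap\operatorname{set}(f_i)\bigr),\qquad C\text{ club},\ Y_i\in D,\ f_i\in{}^\lambda\lambda. \tag{1}$$
Hence $D[G_\xi]\subseteq D[G]$. Lemma 3 will show that these filters are proper.

**Games.** An *offer game* on a forcing $Q$, played from $s\in Q$, has λ rounds. In each round Generic *offers* an indexed family of fewer than λ conditions, and Antigeneric *answers* with an extension of each. A filter *hits* a round if it contains one of the answers of that round. The basic winning condition is:

> **(W)** Some $q\le s$ forces that the set of rounds hit by the generic filter $G$ belongs to $D[G]$.

Games on $Q_\xi$ are played in $V[G_\xi]$, over the parameter $(D[G_\xi],\langle K_\delta\rangle)$. The filter in (W) is then $D[G_{\xi+1}]$.

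A strategically closed forcing $Q$ has *purity* if it carries a strategically closed preorder ${\le_{\rm pr}}\subseteq{\le}$ with the following property. For every $p$ and every name $\dot\tau$ for an ordinal, some $q\le_{\rm pr}p$ forces $\dot\tau$ into a ground-model set of size at most λ. This is "λ-complete $(*,\lambda^+)$-purity" in [RS].

Let $U$ be a normal filter on λ, and let $\bar\mu=\langle\mu_\delta:\delta<\lambda\rangle$ be a sequence of cardinals below λ. In the *pure game*, Antigeneric opens round δ by announcing $\ell_\delta\in\{0,1\}$. The offer is indexed by $\mu_\delta$. If $\ell_\delta=1$, the answers must be $\le_{\rm pr}$-extensions. Generic wins if $\{\delta:\ell_\delta=1\}\notin U$ or (W) holds.

A forcing with purity is *purely B\*-bounding over $U,\bar\mu$* if Generic has a winning strategy from every condition. In [RS] her offers must also be pairwise incompatible. We do not require this.

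**Theorem A.** *Let λ be strongly inaccessible, and fix a Dℓ-parameter and $\bar\mu$. Suppose that each $P_\xi$, $\xi<\gamma$, forces that $\dot U_\xi$ is a normal filter on λ and that $\dot Q_\xi$ is purely B\*-bounding over $\dot U_\xi,\bar\mu$. Suppose also that for all $\alpha<\beta<\gamma$ there is $A_{\alpha,\beta}\subseteq\lambda$ with*
$$\Vdash_{P_\alpha}A_{\alpha,\beta}\in\dot U_\alpha\qquad\text{and}\qquad\Vdash_{P_\beta}\lambda\setminus A_{\alpha,\beta}\in\dot U_\beta .$$
*Then $P$ is λ-proper.*

In the *noble game*, Generic also builds a function $f:\lambda\to Q$, revealing $f{\restriction}\delta$ in round δ. Her offer in that round is indexed by a set $X_\delta\subseteq K_\delta$ of her choice, subject to two rules:

- the condition with index η extends $f(\beta)$ for every $\beta\in\operatorname{ran}\eta$;
- for distinct $\eta,\eta'\in X_\delta$ there is $j<\delta$ such that $f(\eta(j))$ and $f(\eta'(j))$ are incompatible.

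She wins if (W) holds. A strategically closed forcing is *B-noble* if she has a winning strategy from every condition.

**Theorem B.** *Fix a Dℓ-parameter, and suppose that every iterand is forced to be B-noble. Then:*

*(a) $P$ is λ-proper.*

*(b) For every $p\in P$ and every name $\dot\tau$ for a function $\lambda\to V$, there are $q\le p$ and sets $Z_\delta$ of size less than λ such that $q\Vdash\{\delta:\dot\tau(\delta)\in Z_\delta\}\in D[G]$.*

## 3. Four lemmas

**Lemma 1.** *If $G\subseteq P$ is generic, $p\in P$, and $p(\xi)^G\in G(\xi)$ for all $\xi<\gamma$, then $p\in G$.*

*Proof.* Let $r$ force the hypothesis. Then each $r{\restriction}\xi$ forces that $r(\xi)$ and $p(\xi)$ are compatible. Let $q(\xi)$ name a common extension of them, taking $1$ if both are $1$ or if there is none. By induction on ξ, $q{\restriction}\xi$ extends both $r{\restriction}\xi$ and $p{\restriction}\xi$. So $r$ does not force $p\notin G$. ∎

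Fix $w\subseteq\gamma$ of size less than λ and a set $I$. At most one member of $w$ may be designated the *lord*. Let $\le_\xi$ denote the pure order of $\dot Q_\xi$ if ξ is the lord, and the forcing order of $\dot Q_\xi$ otherwise. For $p,q\in P$, write
$$q\preceq p\quad\text{if}\quad q{\restriction}\xi\Vdash q(\xi)\le_\xi p(\xi)\text{ for all }\xi<\gamma.$$
When there is no lord, this is just $q\le p$.

A *$(w,I)$-array* $a$ is defined like a condition, except that for $\xi\in w$, $a(\xi)$ is a $P_\xi$-name for a function $I\to\dot Q_\xi$. The values of this function are the *entries* of $a(\xi)$. For $\xi\notin w$, $a(\xi)$ is its own single entry. Put $b\sqsubseteq a$ if, for every ξ, the weakest condition of $P_\xi$ forces that each entry of $b(\xi)$ is $\le_\xi$ the corresponding entry of $a(\xi)$.

A *selector* $t$ assigns to each $\xi\in w$ a $P_\xi$-name for an element of $I$. Ground-model functions $w\to I$ count as selectors. The condition $a[t]\in P$ is given by
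$$a[t](\xi)=a(\xi)\bigl(t(\xi)\bigr)\ \text{ for }\xi\in w,\qquad a[t](\xi)=a(\xi)\ \text{ for }\xi\notin w .$$
Clearly $b\sqsubseteq a$ implies $b[t]\le a[t]$.

**Lemma 2.**

*(a) The arrays are strategically closed under $\sqsubseteq$.*

*(b) If $q\preceq a[t]$, then there is $b\sqsubseteq a$ with $b[t]\le q$.*

*(c) Let $E\subseteq P$ be open and $\preceq$-dense, and let $T$ be a set of fewer than λ selectors. Then for every array $a$ there is $b\sqsubseteq a$ with $b[t]\in E$ for all $t\in T$.*

*Proof.* (a) Complete plays in each entry separately, using a name for her strategy for $\le_\xi$. At limit rounds, names for entrywise lower bounds give Incomplete a legal move. We use $1$ at each $\xi\notin w$ where all moves so far are $1$, so supports keep size at most λ.

(b) Let $b(\xi)$ name the following. If $q(\xi)\le_\xi a[t](\xi)$, replace the selected entry of $a(\xi)$ by $q(\xi)$. Otherwise leave $a(\xi)$ unchanged. Then $b$ is an array, $b\sqsubseteq a$, and $q{\restriction}\xi\Vdash b[t](\xi)=q(\xi)$ for all ξ. By induction on ξ, $b[t]{\restriction}\xi\le q{\restriction}\xi$.

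(c) For each $t$, the set $\{b:b[t]\in E\}$ is open, and it is dense by (b). By (a), the intersection of these sets over $t\in T$ is dense. ∎

When $w=\emptyset$, arrays are conditions, and (b) shows that open dense subsets of $P$ are $\sqsubseteq$-dense. So, by (a), below any condition of $P$ there is a decreasing λ-sequence meeting any λ given open dense sets. In particular, **$P$ adds no sequences of ground-model elements of length less than λ.**

**Lemma 3.** *Let $\dot B$ name a member of $D[G]$. There are open dense sets $O_\beta\subseteq P$, for $\beta<\lambda$, such that every decreasing sequence $\langle r_\delta:\delta<\lambda\rangle$ meeting all of them satisfies*
$$\{\delta:r_\delta\Vdash\delta\in\dot B\}\in D.$$
*Consequently $D[G]$ is proper, and its members are unbounded in λ.*

*Proof.* Choose names $\dot C,\dot Y_i,\dot f_i$ such that $\dot B$ is forced to include the set (1). Let $O_\beta$ consist of the conditions that decide $\min(\dot C\setminus\beta)$, and decide $\dot Y_i$ and $\dot f_i{\restriction}\beta$ for all $i<\beta$.

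A decreasing sequence meeting every $O_\beta$ determines, in $V$, values $c_\beta$ for $\min(\dot C\setminus\beta)$, sets $Y_i\in D$, and functions $f_i\in{}^\lambda\lambda$. By normality, $D$ contains the set of limit ordinals δ such that, for all $\beta<\delta$,
$$c_\beta<\delta,\qquad r_\delta\in O_\beta,\qquad\delta\in Y_\beta\cap\operatorname{set}(f_\beta).$$
For such δ, $r_\delta$ forces $\delta\in\dot C$. It also forces $\dot Y_i=Y_i$ and $\dot f_i{\restriction}\delta=f_i{\restriction}\delta$ for all $i<\delta$. So it forces $\delta\in\dot B$.

Such sequences exist below every condition, so $\dot B$ is forced to be nonempty. ∎

**Lemma 4.** *Suppose that α is the lord, $P_\alpha$ is λ-proper, and $\dot Q_\alpha$ is forced to have purity. For every $p\in P$ and every name $\dot x$ for an element of $V$, some $q\preceq p$ forces $\dot x$ into a ground-model set of size at most λ.*

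*Proof.* The restrictions to $\alpha+1$ of the extensions of $p$ that decide $\dot x$ are dense below $p{\restriction}(\alpha+1)$. So choose conditions $e_j\le p$, for $j<\kappa$, with $e_j\Vdash\dot x=x_j$, whose restrictions form a maximal antichain below $p{\restriction}(\alpha+1)$. Let $\dot\jmath$ name the $j$ with $e_j{\restriction}(\alpha+1)\in G_{\alpha+1}$, or $0$ if there is none.

By purity there are $P_\alpha$-names $q(\alpha)$ and $\dot J$ such that $P_\alpha$ forces
$$q(\alpha)\le_{\rm pr}p(\alpha),\qquad\dot J\subseteq\kappa,\qquad|\dot J|\le\lambda,\qquad q(\alpha)\Vdash\dot\jmath\in\dot J.$$
Choose $q{\restriction}\alpha\le p{\restriction}\alpha$ generic for a model that contains a λ-sequence of names enumerating $\dot J$. It forces $\dot J\subseteq J$ for some ground-model $J\subseteq\kappa$ of size at most λ.

For $\xi>\alpha$, let $q(\xi)$ name $e_j(\xi)$ if $\dot\jmath=j\in J$, and $1$ if $\dot\jmath\notin J$. Since $|J|\le\lambda$, the support of $q$ has size at most λ.

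Suppose $q\in G$, and let $j=\dot\jmath^G$. Then $j\in J$, and $e_j\in G$ by Lemma 1. Hence $\dot x^G=x_j$, and $q(\xi)^G=e_j(\xi)^G\le p(\xi)^G$ for all $\xi>\alpha$. Thus $q\preceq p$ and $q\Vdash\dot x\in\{x_j:j\in J\}$. ∎

## 4. The fusion

This construction is the same for all the games.

Let $N$ be a model as in the definition of λ-properness. Assume that it contains the iteration, the parameters of the theorem, and the sequences of names for Complete's strategies and for Generic's winning strategies (one from each starting condition). Let $p\in P\cap N$. Write
$$N\cap\gamma=\{\xi_i:i<\lambda\},\qquad w_\delta=\{\xi_i:i<\delta\},$$
allowing repetitions. Each application will specify a set $I_\delta\in N$ containing all indices of offers in round δ. In the pure game it may also specify a lord in $w_\delta$.

At stage $\delta<\lambda$ we define a $(w_\delta,I_\delta)$-array $a_\delta\in N$, starting with $a_0=p$. We are then free to choose **any** $b_\delta\sqsubseteq a_\delta$ in $N$. Each coordinate ξ is treated separately, using $P_\xi$-names, by two rules.

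1. **While $\xi\notin w_\delta$, play the closure game.** The $b_\varepsilon(\xi)$, for $\varepsilon<\delta$, are Incomplete's moves against Complete's strategy in $Q_\xi$. For $\delta>0$, let $a_\delta(\xi)$ be a lower bound of this play, equal to $1$ if all the moves are $1$.

2. **Once $\xi\in w_\delta$, play the offer game.** At the first such stage δ, let $s(\xi)$ be a lower bound of the closure play. Start the offer game from $s(\xi)$, with Generic following her winning strategy. Run the rounds before δ at once, with Antigeneric returning each offer unchanged.

   At this and every later stage δ, let $a_\delta(\xi)$ be Generic's offer in round δ, padded with $1$'s to a function on $I_\delta$. Antigeneric answers with $b_\delta(\xi)$, restricted to the indices of the offer. In the pure game, he announces $1$ in round δ exactly when ξ is the lord of stage δ.

The history before stage δ and the set $w_\delta$ belong to $N$, because ${}^{<\lambda}N\subseteq N$. So the choices at stage δ can be made in $N$. Outside $w_\delta$, the support of $a_\delta$ lies in the union of the supports of $p$ and the earlier $b_\varepsilon$. So $a_\delta$ is an array.

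Put $s(\xi)=1$ for $\xi\notin N$. The supports of $p$ and of each $b_\delta$ are subsets of $N$. Hence $s\in P$, $s\le p$, and $s(\xi)\le b_\delta(\xi)$ is forced whenever $\xi\notin w_\delta$. By Lemma 1, for every selector $t$ at stage δ:
$$\text{if }s\in G\text{ and }b_\delta[t](\xi)^G\in G(\xi)\text{ for all }\xi\in w_\delta,\text{ then }b_\delta[t]\in G. \tag{2}$$

For each $\xi\in N\cap\gamma$ we now have a $P_\xi$-name for a complete play won by Generic. In $V[G]$, let $H_\xi$ be the set of rounds of this play hit by $G(\xi)$. Call δ *good* if $\delta\in H_\xi$ for all $\xi\in w_\delta$. The set of good stages is $\mathop{\triangle}_{i<\lambda}H_{\xi_i}$.

Suppose all these plays are forced to satisfy (W). Let $q(\xi)\le s(\xi)$ name a witness for $\xi\in N\cap\gamma$, and put $q(\xi)=1$ elsewhere. If $q\in G$, then each $H_\xi$ lies in $D[G_{\xi+1}]\subseteq D[G]$. By normality,
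$$q\le s\le p\quad\text{and}\quad q\Vdash\{\delta:\delta\text{ is good}\}\in D[G]. \tag{3}$$

## 5. Proof of Theorem A

By induction on γ, assume that $P_\alpha$ is λ-proper for all $\alpha<\gamma$. Take $N$ and $p$ as in Section 4. List the names for ordinals in $N$ as $\langle\dot\tau_\varepsilon:\varepsilon<\lambda\rangle$, and let $I_\delta=\mu_\delta$.

**The lords.** Put $A_{\alpha,\alpha}=\lambda$, and $A_{\beta,\alpha}=\lambda\setminus A_{\alpha,\beta}$ for $\alpha<\beta$. Then $A_{\alpha,\beta}\in\dot U_\alpha$ is forced for all $\alpha,\beta$. Call $\alpha\in w_\delta$ the lord of stage δ if $\delta\in A_{\alpha,\beta}$ for all $\beta\in w_\delta$. A stage has at most one lord.

Each $\xi\in N\cap\gamma$ is the lord of all sufficiently large stages in $\mathop{\triangle}_{i<\lambda}A_{\xi,\xi_i}$, and this set is forced to be in $\dot U_\xi$. So Generic can win the play at ξ only through (W).

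**The choice of $b_\delta$.** Let $E_\delta$ be the set of conditions forcing $\{\dot\tau_\varepsilon:\varepsilon<\delta\}\subseteq Z$ for some ground-model set $Z$ of size at most λ. It is open and belongs to $N$. The sequence $\langle\dot\tau_\varepsilon:\varepsilon<\delta\rangle$ is forced to lie in $V$. So $E_\delta$ is dense, and by Lemma 4 it is $\preceq$-dense when the stage has a lord.

Since λ is inaccessible, there are fewer than λ functions $t:w_\delta\to\mu_\delta$. By Lemma 2(c) and elementarity, choose $b_\delta\sqsubseteq a_\delta$ in $N$ with $b_\delta[t]\in E_\delta$ for all such $t$.

**Genericity.** Take $q$ as in (3). Let $G\ni q$ be generic, and let $\varepsilon<\lambda$. By Lemma 3 there is a good stage $\delta>\varepsilon$. For each $\xi\in w_\delta$, choose the index $t(\xi)<\mu_\delta$ of an answer of round δ that lies in $G(\xi)$.

Since $|w_\delta|<\lambda$, the function $t$ is in $V$, and hence in $N$. By (2),
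$$b_\delta[t]\in G\cap E_\delta\cap N.$$
By elementarity, $N$ contains a set $Z$ witnessing $b_\delta[t]\in E_\delta$. Then $\dot\tau_\varepsilon^G\in Z\subseteq N$. So $q$ is $N$-generic. ∎

## 6. Proof of Theorem B

Take $N$ and $p$ as in Section 4, and let $E_\delta\in N$ be open dense subsets of $P$, for $\delta<\lambda$. We shall find $q\le p$ and sets $F_\delta\subseteq E_\delta\cap N$ of size less than λ such that
$$q\Vdash\{\delta:G\cap F_\delta\ne\emptyset\}\in D[G]. \tag{4}$$
This suffices. For (a), list the names for ordinals in $N$, and let $E_\delta$ consist of the conditions deciding the first δ of them. For (b), let $E_\delta$ consist of the conditions deciding $\dot\tau(\delta)$, choose $N$ containing $p$ and these sets, and let $Z_\delta$ be the set of values forced by members of $F_\delta$.

Run the fusion with $I_\delta=K_\delta$ and no lords. Write $f^\xi$ and $X^\xi_\delta$ for Generic's function and index sets at coordinate ξ. Fix an injection $\pi:(N\cap\gamma)\times\lambda\to\lambda$. The set $C=\{\delta:\pi[w_\delta\times\delta]\subseteq\delta\}$ is a club.

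**The choice of $b_\delta$.** For $\delta\notin C$, put $b_\delta=a_\delta$ and $F_\delta=\emptyset$. For $\delta\in C$ and $h\in K_\delta$, define a selector $t_h$ as follows. The name $t_h(\xi)$ denotes the $\eta\in X^\xi_\delta$ such that
$$h(\pi(\xi,\beta))=1\quad\text{for all }\beta\in\operatorname{ran}\eta,$$
if there is exactly one such η. Otherwise it denotes the dummy value $h$.

There are fewer than λ of these selectors. The family of them is in $N$, because $\pi{\restriction}(w_\delta\times\delta)\in N$. By Lemma 2(c), choose $b_\delta\sqsubseteq a_\delta$ in $N$ such that
$$F_\delta:=\{b_\delta[t_h]:h\in K_\delta\}\subseteq E_\delta .$$

**Verification.** Take $q$ as in (3), and let $G\ni q$ be generic. Let $g:\lambda\to2$ be the characteristic function of
$$\{\pi(\xi,\beta):f^\xi(\beta)\in G(\xi)\}.$$
The good stages in $C\cap\operatorname{set}(g)$ form a member of $D[G]$. Fix such a stage δ, and put $h=g{\restriction}\delta\in K_\delta$.

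For $\xi\in w_\delta$, let η be the index of an answer of round δ that lies in $G(\xi)$. By the first rule of the noble game, $f^\xi[\operatorname{ran}\eta]\subseteq G(\xi)$. By the second rule, no other member of $X^\xi_\delta$ has this property. Therefore $t_h(\xi)^G=\eta$. Now (2) gives $b_\delta[t_h]\in G$, which proves (4). ∎

## 7. The bounding and merry theorems

In this section λ is strongly inaccessible.

A strategically closed forcing is *reasonably B-bounding* if, from every condition, Generic has a winning strategy in the offer game with winning condition (W) and no further rules.

**Theorem C** ([RS, Theorem 1.10]). *Fix a Dℓ-parameter. If every iterand is forced to be reasonably B-bounding, then both conclusions of Theorem B hold.*

*Proof.* We prove (4) again. We may assume that the offer in round δ at coordinate ξ is indexed by an ordinal below λ, with $P_\xi$-name $\dot\nu^\xi_\delta$. Run the fusion with $I_\delta=\lambda$ and no lords.

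At stage δ, fix an infinite regular κ with $|w_\delta|<\kappa<\lambda$. Working in $N$, build decreasing arrays $c_j\sqsubseteq a_\delta$ and increasing nonzero ordinals $\theta_j<\lambda$, for $j<\kappa$, such that for every $t:w_\delta\to\theta_j$,
$$c_j[t]\in E_\delta\qquad\text{and}\qquad c_j[t]\Vdash\dot\nu^\xi_\delta\le\theta_{j+1}\ \text{ for all }\xi\in w_\delta .$$
To get $c_j$, apply Lemma 2(c) to the set of conditions in $E_\delta$ that decide all the $\dot\nu^\xi_\delta$. Then choose $\theta_{j+1}$ above all the decided values. We play the $c_j$ against the strategy of Lemma 2(a), so they have a lower bound $b_\delta\in N$.

Let $\theta=\sup_{j<\kappa}\theta_j$ and $F_\delta=\{b_\delta[t]:t\in{}^{w_\delta}\theta\}$. Each such $t$ maps into some $\theta_j$. So every member of $F_\delta$ lies in $E_\delta\cap N$ and forces $\dot\nu^\xi_\delta\le\theta$ for all $\xi\in w_\delta$.

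We claim that
$$\text{if }s\in G\text{ and }\delta\text{ is good, then }G\cap F_\delta\neq\emptyset. \tag{5}$$
For $\xi\in w_\delta$, choose the index $t(\xi)<(\dot\nu^\xi_\delta)^G$ of an answer in $G(\xi)$. Then $t\in V$, and $b_\delta[t]\in G$ by (2).

Suppose $t$ does not map into θ, and let ξ be least with $t(\xi)\ge\theta$. Take $t':w_\delta\to\theta$ agreeing with $t$ below ξ. Then $b_\delta[t']{\restriction}\xi=b_\delta[t]{\restriction}\xi\in G_\xi$. This condition forces $\dot\nu^\xi_\delta\le\theta$, contradicting the choice of $t(\xi)$. So $b_\delta[t]\in F_\delta$, and (5) holds.

Now (3) and (5) give (4). ∎

For the last theorem, let $D$ be any proper normal filter on λ, and put $K_\delta={}^\delta\delta$. Then $D[G]$ is just the normal filter generated by $D$. Fix $S\in D$ that contains all successor ordinals below λ, omits $0$, and has unbounded complement.

Given a completed play of an offer game and a condition $q$, the *servant game* builds a decreasing sequence of conditions $r_\varepsilon\le q$ and sets $B_\varepsilon\in D$, for $\varepsilon<\lambda$. The pair $(r_\varepsilon,B_\varepsilon)$ is chosen by COM if $\varepsilon\in S$, and by INC otherwise. COM wins if legal moves always exist and, for every limit $\delta\in S\cap\bigcap_{\varepsilon<\delta}B_\varepsilon$, the condition $r_\delta$ extends an answer of round δ.

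A strategically closed forcing is *reasonably merry* if, from every $s$, Generic has a strategy with nonempty offers which ensures that COM has a winning strategy in the servant game for some $q\le s$.

**Theorem D** ([RS, Theorem 6.4]). *If every iterand is forced to be reasonably merry, then $P$ is λ-proper, and Theorem B(b) holds with "is $D[G]$-positive" in place of "$\in D[G]$".*

*Proof.* Choose $b_\delta$ and $F_\delta$ as in Theorem C, so that (5) holds. For $\xi\in N\cap\gamma$, let $q(\xi)\le s(\xi)$ name a condition for which COM has a winning strategy. Put $q(\xi)=1$ elsewhere. By (5) and the argument following (4), it suffices to show that $q$ forces the set of good stages to be $D[G]$-positive.

Let $r\le q$, and let $\dot B$ name a member of $D[G]$. We build a $\sqsubseteq$-decreasing sequence of conditions $r_\varepsilon\sqsubseteq q$, for $\varepsilon<\lambda$, where $\sqsubseteq$ refers to $w=\emptyset$.

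- For $\xi\in N\cap\gamma$, the $r_\varepsilon(\xi)$ and names $\dot B_{\varepsilon,\xi}$ form a play of the servant game. COM follows her winning strategy, and INC always chooses the set λ.
- For $\xi\notin N$, the $r_\varepsilon(\xi)$ are Incomplete's moves against Complete's strategy. At stages in $S$ he plays a lower bound, equal to $1$ if all earlier moves are $1$.

At a stage $\varepsilon\notin S$, coordinatewise lower bounds exist because both strategies are winning. By Lemma 2(b) we may then move into any open dense set. At stage $0$ we use Lemma 2(b) to get $r_0\le r$. At the other stages $\varepsilon\notin S$, we enter the first ε of the dense sets that Lemma 3 attaches to $\dot B$, and likewise for each $\dot B_{\beta,\xi}$ with $\beta<\varepsilon$ and $\xi\in w_\varepsilon$.

Since $\lambda\setminus S$ is unbounded, the sequence meets all the dense sets attached to these names. By Lemma 3 and normality, there is a limit $\delta\in S$ such that $r_\delta$ forces $\delta\in\dot B$, and forces $\delta\in\dot B_{\beta,\xi}$ for all $\beta<\delta$ and $\xi\in w_\delta$.

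Suppose $r_\delta\in G$. Since COM wins, $r_\delta(\xi)^G$ extends an answer of round δ for every $\xi\in w_\delta$. So $r_\delta\le r$ forces that δ is a good stage in $\dot B$. ∎
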